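\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isolated curves in very ample classes]
{Isolated pseudo-holomorphic curves in very ample classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a simply connected projective surface, the effective divisors in a homology
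class form a projective space. W.~Zhang asked whether the same is true of the
pseudo-holomorphic subvarieties of a tamed almost complex structure. He proved
that it is for primitive classes of smooth rational curves on rational surfaces.

In this paper we show that the answer is negative, even for arbitrarily
$C^\infty$-small perturbations of a very ample linear system with no higher
cohomology. For every $l$ we construct such a system on a rational surface, and
perturbations for which the moduli space has $l$ isolated points, both in the
given class and in all of its positive multiples. For an open set of almost
complex structures accumulating at the integrable one, the moduli space has at
least $l+1$ components containing regular embedded curves.

It follows that the completeness theorem of Severi, Kodaira and Spencer does not
extend to singular pseudo-holomorphic curves. The obstruction is non-linear and
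is concentrated at small scales near a singular point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the classical theory of curves on complex surfaces remains true for
pseudo-holomorphic curves in dimension four. Intersections are positive, the
adjunction formula holds, and an embedded curve with positive Chern number moves
in a smooth family of the expected dimension \cite{Gr}, \cite{HLS}. It is natural
to ask whether the theory of linear systems survives as well.

The difficulty comes from the singular members of a linear system. In the
integrable case they cause no trouble, because a divisor is deformed by deforming
its equation. By the theorem of Severi, Kodaira and Spencer, the divisors near
$C$ form a manifold whenever $H^1(C,\CO_C(C))=0$, however singular $C$ may be
(\cite{KS}; see \cite{Mu} for arbitrary divisors). For a non-integrable
structure, the corresponding equation on Weierstrass polynomials is in general
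only H\"older continuous \cite{ST1}, and the implicit function theorem does not
apply to it. We will show that its conclusion can indeed fail.

\subsection{Non-linear linear systems}

Let $X$ be a closed four-manifold, $J$ an almost complex structure tamed by a
symplectic form, and $e\in H_2(X;\Z)$. We denote by $\CM_e(J)$ the set of
\emph{$J$-holomorphic subvarieties} in the class $e$. These are the finite sums
$$
\Theta=\sum m_iZ_i,\qquad \sum m_i[Z_i]=e,
$$
where the $Z_i$ are distinct irreducible closed $J$-holomorphic curves and the
$m_i$ are positive integers. A sequence converges in $\CM_e(J)$ if it converges
as a sequence of currents and the supports $|\Theta|=\bigcup Z_i$ converge in the
Hausdorff distance. Spaces of almost complex structures always carry the
$C^\infty$-topology.

If $(X,J_0)$ is a simply connected projective surface and $\CM_e(J_0)$ is not
empty, then it is the projective space $|e|$. In the introduction of \cite{Zh},
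Zhang asks whether the moduli space is still a projective space for a tamed
almost complex structure. He proves that it is when $X$ is rational and $e$ is a
primitive class represented by a smooth $J$-holomorphic sphere
\cite[Theorem 1.3]{Zh}.

One would not expect a linear system of excess dimension to be stable under
perturbation, so we exclude that case. We call a divisor class $e$ on a rational
surface \emph{nonspecial} if
$$
H^1(X,\CO(e))=H^2(X,\CO(e))=0 .
$$
Then $|e|$ has the expected real dimension $e^2+c_1\cdot e$. Since
$H^2(X,\CO)=0$, \emph{every} member $C$ of $|e|$ satisfies $H^1(C,\CO_C(C))=0$.
Our main result answers Zhang's question negatively in this unobstructed
situation.

\begin{thm}\label{thm:isolated}
For every integer $l\ge2$ there exist a rational surface $(X,J_0)$, a very ample
nonspecial class $e$, distinct reduced curves $C_1,\dots,C_l\in|e|$, and a smooth
family $J_\e$ of almost complex structures starting at $J_0$, with the following
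property. For all sufficiently small $\e>0$ and all integers $k\ge1$, the
subvarieties $kC_1,\dots,kC_l$ are isolated points of $\CM_{ke}(J_\e)$.

In particular, none of the spaces $\CM_{ke}(J_\e)$ is connected.
\end{thm}

The range of $\e$ does not depend on $k$, so passing to a high multiple of the
class does not help. The next theorem shows that choosing $J$ generically does
not help either. An embedded $J$-holomorphic curve is called \emph{regular} if
its normal Cauchy--Riemann operator is surjective.

\begin{thm}\label{thm:open}
For the same $X$ and $e$, there is an open set $\CV$ of tamed almost complex
structures, with $J_0$ in its closure, such that for every $J\in\CV$ at least
$l+1$ connected components of $\CM_e(J)$ contain a regular embedded curve.
\end{thm}

Both phenomena also occur among the structures compatible with any given K\"ahler
form (Section \ref{sec:compatible}).

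\subsection{Two-forms near a singular curve}

Automatic transversality requires $c_1\cdot e>0$. For plane curves of degree $d$,
it allows $3d-1$ point constraints. The failure described above already occurs
with one more point, and it also occurs for irreducible curves.

\begin{thm}\label{thm:border}
\begin{enumerate}
\item Let $X$ be the blow-up of $\CP^2$ at the $27$ points
$$
(\zeta s,\zeta s^2)\in\C^2,\qquad \zeta^3=1,\quad s=1,\dots,9,
$$
and let $e$ be the class of curves of degree $9$ through them. Then $e$ is very
ample and nonspecial, $c_1\cdot e=0$, and the conclusions of Theorems
\ref{thm:isolated} and \ref{thm:open} hold with $l=1$.
\item There is a rational surface $(X,J_0)$ containing an irreducible rational
curve $C$ with $C^2=10$ and $c_1\cdot C=0$, whose only singularity is the cusp
$w^3=z^7$, and whose class is nonspecial, such that the following holds. For a
smooth family $J_\e$ starting at $J_0$ and all small $\e>0$, the curve $C$ is
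$J_\e$-holomorphic and has a neighborhood containing no other irreducible closed
$J_\e$-holomorphic curve.
\end{enumerate}
\end{thm}

We outline the construction when $C$ is a union of lines through the origin $p$
of $\C^2$, with some of their other points blown up. Put
$$
\Omega=dz\wedge dw,\qquad \alpha=z\,dw-w\,dz,\qquad
\gamma=i\,\alpha\wedge\bar\alpha ,
$$
and let $r$ be the distance from $p$. Near $p$ we define $J_\e$ by declaring
$\Omega+\e\gamma$ to be of type $(2,0)$. The form $\gamma$ is non-negative on
$J_\e$-holomorphic curves, and it vanishes identically only on radial lines.

If $\Omega$ extended to a holomorphic two-form near $C$, Stokes' theorem would
force every nearby $J_\e$-holomorphic curve to be radial. By Serre duality, the
vanishing of $H^1(C,\CO_C(C))$ rules out such an extension. However, we can
arrange that \emph{each component} of $C$ has its own holomorphic two-form, and
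that all of these agree with $\Omega$ up to $O(r^3)$. Patching them in the
angular direction gives a closed form near $C$, whose error term is
$O(r)\,\gamma$. At scales $r\ll\e$ this error is dominated by $\e\gamma$, and the
Stokes argument goes through.

\begin{rem}
The restriction of $\gamma$ to the graph of a normal section over
$C\setminus\{p\}$ is quadratic in that section. Hence $J_\e$ and $J_0$ have the
same linearized equation along $C\setminus\{p\}$.
\end{rem}

\subsection{Related works and plan of the paper}

The positive results concern curves of positive Chern number. Sikorav
\cite{Si} described the moduli space of stable curves near a nodal curve, with
fewer than $c_1\cdot Z$ point constraints on each component $Z$. Siebert and Tian
studied the problem of parametrizing deformations of worse singularities in
\cite{ST1}. They obtained a smooth parametrization under integrability
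assumptions in \cite{ST2}, and applied it to the symplectic isotopy problem. See
\cite{LLS} for the present state of that problem in the plane. Li and Zhang
\cite[Question 5.25]{LZ} asked for a linear system structure in sphere classes,
and Zhang's theorem quoted above answers this in part. All our examples have
$c_1\cdot e\le0$. We make no claim about sphere classes, about $\CP^2$ without
point constraints, or about symplectic isotopy, where $J$ is allowed to vary.

The idea of confining pseudo-holomorphic curves by a two-form and Stokes' theorem
is taken from the work of Lee \cite{Le} and Lee--Parker \cite{LP}. They deform
the complex structure of a K\"ahler surface with $p_g>0$ using a global
holomorphic two-form. In our examples there is no non-zero holomorphic two-form,
even on a neighborhood of the curve. The new ingredients are the angular patching
and the deformation which dominates its error.

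Section \ref{sec:review} collects the standard results that we use. In Part 1 we
construct the surfaces and the two-forms. In Part 2 we deform the complex
structure, prove the confinement theorem (Theorem \ref{thm:confine}), and smooth
the singular point. In Part 3 we deduce the theorems stated above.

\section{Review of pseudo-holomorphic curves in dimension four}
\label{sec:review}

We use Gromov compactness in the following form; see \cite{Gr}, \cite{ST2},
\cite{Ta}.

\begin{thm}\label{thm:compact}
Let $J^\nu\to J$ be almost complex structures on a closed four-manifold, all
tamed by one symplectic form, and let $\Theta^\nu\in\CM_e(J^\nu)$. Then a
subsequence converges to some $\Theta\in\CM_e(J)$ as currents, and the supports
converge in the Hausdorff distance.
\end{thm}

\begin{thm}\label{thm:plane}
Let $J$ be an almost complex structure on $\CP^2$ tamed by the Fubini--Study
form.
\begin{enumerate}
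\item \textup{(\cite{Gr})} The $J$-holomorphic spheres of degree one, called
$J$-lines, are embedded and form a four-dimensional manifold. Those through a
given point form a two-dimensional submanifold. Two distinct $J$-lines meet
transversally in one point.
\item \textup{(\cite[Corollary 1]{Si})} A union of $d$ distinct $J$-lines without
triple points is a Gromov limit of embedded $J$-holomorphic curves of degree $d$.
\end{enumerate}
\end{thm}

In (2), the cited result provides nearby curves with smooth domains of genus
$(d-1)(d-2)/2$, and these are embedded by the adjunction formula. The convergence
is smooth away from the nodes.

An embedded closed $J$-holomorphic curve $\Sigma$ in a class $e$ carries a real
linear Cauchy--Riemann operator $D_\Sigma$ on its normal bundle $N$, of index
$e^2+c_1\cdot e$; see \cite{HLS}. If $\Sigma$ is regular, the implicit function
theorem gives, for every $J'$ near $J$, a regular embedded $J'$-holomorphic curve
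near $\Sigma$. For integrable $J$, regularity means that $H^1(\Sigma,N)=0$. The
next lemma is standard, and we include the proof for completeness.

\begin{lem}\label{lem:regular}
Let $\Sigma$ be a connected embedded closed $J$-holomorphic curve of non-negative
index, and let $O$ be an open set meeting $\Sigma$. There are structures $J'$
arbitrarily close to $J$, and equal to $J$ outside $O$, for which $\Sigma$ is
holomorphic and regular.
\end{lem}

\begin{proof}
Near a point of $\Sigma\cap O$ choose coordinates $(z,w)$ with $\Sigma=\{w=0\}$,
and a frame $\theta_1,\theta_2$ of $(1,0)$-forms equal to $dz,dw$ along $\Sigma$.
Let $A(z):\C\to\C$ be real linear and compactly supported in $z$, and let
$\vartheta(w)$ be a cut-off function equal to $1$ near $0$. Replacing $\theta_2$
by
$$
\theta_2+t\,\vartheta(w)\,(A(z)w)\,\bar\theta_1
$$
keeps $\Sigma$ holomorphic and changes $D_\Sigma$ into $D_\Sigma+tA\,d\bar z$.

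Suppose that $\coker D_\Sigma\ne0$. Then $\ker D_\Sigma\neq0$ as well, because
the index is non-negative. Non-zero solutions of $D_\Sigma$ and of its adjoint
have isolated zeros. Hence $A$ can be chosen so that the induced map
$\ker D_\Sigma\to\coker D_\Sigma$ is non-zero. For small $t\ne0$ the dimension of
the cokernel then drops. Finitely many such steps prove the lemma.
\end{proof}

\part{Geometry: rational surfaces and local two-forms}

\section{Very ample classes containing concurrent lines}
\label{sec:classes}

For a finite set $P\subset\CP^2$, let $X_P$ be the blow-up at $P$, let $H$ be the
class of a line, and let $E_x$ be the exceptional curve over $x\in P$.

\begin{lem}\label{lem:ample}
Let $d\ge2$, and suppose that $P$ imposes independent conditions on curves of
degree $d-2$. Then $e=dH-\sum_{x\in P}E_x$ is very ample and nonspecial.
\end{lem}

\begin{proof}
Let $\CI$ be the ideal sheaf of $P$. We have $H^1(\CI(d-2))=0$ by hypothesis, and
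$H^2(\CI(d-3))=H^2(\CO(d-3))=0$. So $\CI$ is $(d-1)$-regular in the sense of
Castelnuovo and Mumford \cite{Mu}. It follows that $\CI(d-1)$ is globally
generated, and that
$$
H^q(X_P,\CO(e))=H^q(\CP^2,\CI(d))=0\qquad(q=1,2).
$$
Generating sections of $\CI(d-1)$ embed the blow-up $X_P$ in a product
$\CP^2\times\CP^n$. Under this embedding, $\CO(e)$ is the restriction of
$\CO(1,1)$.
\end{proof}

\begin{prop}\label{prop:grid}
Let $l=2n\ge4$ and $d=5^{l-1}$. There are a set $P$ of $5d$ points and distinct
points $p_1,\dots,p_l\in\CP^2\setminus P$ with the following properties.
\begin{enumerate}
\item $P$ imposes independent conditions on curves of degree $d-2$.
\item For each $j$, the set $P$ is covered by $d$ lines through $p_j$. Each of
them contains exactly five points of $P$, and none contains a point $p_i$ with
$i\neq j$.
\end{enumerate}
\end{prop}

\begin{proof}
For $v=(v_1,\dots,v_l)\in(\C^2)^l$, consider the $5^l$ points
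$$
x_m=m_1v_1+\dots+m_lv_l,\qquad m\in\{0,1,2,3,4\}^l .
$$
Take first $v_j=(5^{j-1},0)$ and $v_{n+j}=(0,5^{j-1})$ for $1\le j\le n$. The
points $x_m$ are then distinct and form a square grid with $5^n$ points on each
side. By Lagrange interpolation, they impose independent conditions on
polynomials of degree at most $2\cdot5^n-2$. This number is at most $d-2$, since
$n\ge2$. Independence is an open condition, so (1) holds for all nearby $v$.

Choose a nearby $v$ such that
$$
\det\Big(\sum_{i\ne j}(m_i-m_i')v_i,\ v_j\Big)\ne0
$$
whenever $(m_i)_{i\neq j}\ne(m'_i)_{i\ne j}$. This is possible because these are
finitely many non-zero polynomials in $v$. Let $p_j$ be the point at infinity in
the direction $v_j$. The $p_j$ are distinct. For fixed $j$, the lines
$x_m+\C v_j$ and $x_{m'}+\C v_j$ coincide only if $m_i=m'_i$ for all $i\ne j$.
This proves (2).
\end{proof}

\begin{prop}\label{prop:27}
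The $27$ points of Theorem \ref{thm:border}\,(1) impose independent conditions on
curves of degree $7$.
\end{prop}

\begin{proof}
On the line $w=sz$, a polynomial of degree at most $7$ has the form
$\sum_{k=0}^7z^kF_k(s)$, where $F_k$ is an arbitrary polynomial of degree at most
$k$. Prescribing its values at the three points $z^3=s^3$ amounts to prescribing
its remainder modulo $z^3-s^3$. The coefficients of $1$, $z$ and $z^2$ in this
remainder are
$$
F_0+s^3F_3+s^6F_6,\qquad F_1+s^3F_4+s^6F_7,\qquad F_2+s^3F_5 .
$$
They involve disjoint sets of the $F_k$. The first two can be any linear
combination of $s^3,\dots,s^{11}$, and the third any linear combination of
$1,\dots,s^8$. By the Vandermonde determinant, each takes arbitrary values at
$s=1,\dots,9$.
\end{proof}

\section{Admissible curves}
\label{sec:admissible}

\subsection{The definition}

Fix coprime positive integers $a,b$. Only the cuspidal example needs weights
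other than $a=b=1$. Let $\C^*$ act on $\C^2$ by $t\cdot(z,w)=(t^az,t^bw)$, and
put
$$
\|(z,w)\|=|z|^{1/a}+|w|^{1/b},\qquad B_r=\{x:\|x\|<r\}.
$$
The orbits in $\C^2\setminus\{0\}$ are the fibers of $\pi(z,w)=[z^b:w^a]$. A
\emph{sector} is the preimage under $\pi$ of an open disc in $\CP^1$. As before,
$\Omega=dz\wedge dw$.

\begin{defn}\label{defn:admissible}
Let $C=Y_1\cup\dots\cup Y_d$ be a reduced curve, with irreducible components
$Y_i$, on a smooth projective surface $X$. Let $(z,w)$ be holomorphic coordinates
centered at a point $p\in C$. We say that $C$ is \emph{admissible at $p$} if the
following hold for some $r_0>0$.
\begin{enumerate}
\item The curves $Y_i\setminus\{p\}$ are smooth and pairwise disjoint. Each
$Y_i\cap B_{r_0}$ is the part in $B_{r_0}$ of the closure of one orbit.
\item These orbits lie in disjoint sectors $V_i$. For each $i$ there is a
holomorphic two-form $\beta_i$, defined on a neighborhood of $Y_i\setminus\{p\}$
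that contains $V_i\cap B_{r_0}$, such that on $V_i\cap B_{r_0}$
\begin{equation}\label{eq:order}
\beta_i=(1+h_i)\,\Omega,\qquad |h_i(x)|\le K\|x\|^{a+b+1}
\end{equation}
for some constant $K$.
\end{enumerate}
\end{defn}

We may decrease $r_0$ freely, and we always take it so small that $|h_i|\le1/2$.

\subsection{Concurrent lines}

Let $(z,w)$ be affine coordinates centered at $p$ on a chart containing $P$.
Suppose that $p\notin P$ and that $P$ is covered by lines $L_1,\dots,L_d$ through
$p$, on each of which $z$ is non-constant. Let $n_i$ be the number of points of
$P\cap L_i$, and put
$$
\Pi_i(z)=\prod_{x\in P\cap L_i}\Big(1-\frac{z}{z(x)}\Big).
$$

\begin{lem}\label{lem:lines}
Suppose that for each $i$ either $n_i\ge5$, or $n_i=3$ and $\Pi_i=1-\lambda_iz^3$.
Then the union of the proper transforms $Y_i\subset X_P$ of the lines $L_i$ is
admissible at $p$, with $a=b=1$.
\end{lem}

\begin{proof}
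Condition (1) is clear. Let $Q_i$ be the Taylor polynomial of order two of
$\Pi_i$ at $0$. In both cases $\deg Q_i\le n_i-3$. Define
$$
\beta_i=\frac{Q_i(z)}{\Pi_i(z)}\,\Omega .
$$
Since $Q_i/\Pi_i=1+O(z^3)$, the estimate \eqref{eq:order} holds.

It remains to check that $\beta_i$ has no pole near $Y_i$. Near the point at
infinity of $L_i$, the function $1/z$ is a local equation for the line at
infinity. Along that line $\Omega$ has a triple pole, and $Q_i/\Pi_i$ vanishes to
order at least three. For $x\in P\cap L_i$, the form has at most a simple pole
along $\{z=z(x)\}$. This line meets $L_i$ only at $x$, and transversally, so its
proper transform misses $Y_i$. Finally, the pull-back of $\Omega$ vanishes along
$E_x$, which cancels the simple pole of $1/\Pi_i$ there.
\end{proof}

\subsection{A cuspidal curve}

Let $(a,b)=(3,7)$. Choose a smooth projective toric surface that contains $\C^2$
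as a chart and whose fan has the ray through $-(3,7)$. Let $D$ be the divisor of
this ray. The closure of the curve $t\mapsto(t^3,t^7)$ has a single point outside
$\C^2$. It is smooth there and meets the open orbit of $D$ transversally. Blow up
the eleven points $t^{11}=1$ of this curve. Let $X$ be the resulting surface and
$C$ the proper transform.

\begin{lem}\label{lem:cusp}
The curve $C$ is admissible at the origin $p$. It satisfies $c_1\cdot C=0$ and
$C^2=10$, and its class is nonspecial.
\end{lem}

\begin{proof}
The function $u=w^2/z$ has weight $11=a+b+1$ and restricts to $t^{11}$ on $C$.
Put $\beta_1=\Omega/(1-u)$. The estimate \eqref{eq:order} holds by homogeneity on
a small sector around the orbit of $(1,1)$.

Both $u$ and $\Omega=zw\,d\log z\wedge d\log w$ have poles of order $11$ along
$D$. The curve $u=1$ is transverse to the orbit at the eleven blown-up points. As
in Lemma \ref{lem:lines}, it follows that $\beta_1$ is holomorphic near
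$C\setminus\{p\}$, and in this case it has no zeros there. Hence the pull-back of
$K_X$ to the normalization of $C$ is trivialized by $(1-t^{11})^{-1}\Omega$. In
particular $c_1\cdot C=0$. The cusp has $\delta$-invariant $6$, so $C^2=10$ by
adjunction.

Every section of $K_X|_C$ pulls back to a constant multiple of this
trivialization. But $(1-t^{11})^{-1}$ does not belong to the local ring
$\C\{t^3,t^7\}$, because $11$ is not in the semigroup generated by $3$ and $7$.
Therefore $H^0(C,K_X|_C)=0$, and Serre duality on $C$ gives
$H^1(C,\CO_C(C))=0$. Since $H^1(X,\CO)=H^2(X,\CO)=0$, the sequence
$$
0\to\CO\to\CO(C)\to\CO_C(C)\to0
$$
shows that the class of $C$ is nonspecial.
\end{proof}

\part{Analysis: confinement and smoothing}

\section{The deformation of the complex structure}
\label{sec:deform}

Let $C\subset(X,J_0)$ be admissible at $p$. In the given coordinates put
$$
R=az\,\del_z+bw\,\del_w,\qquad
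\alpha=\iota_R\Omega=az\,dw-bw\,dz,\qquad
\gamma=i\,\alpha\wedge\bar\alpha .
$$
The form $\alpha$ vanishes only at the origin, and elsewhere its kernel is the
tangent line to the orbit. Fix a smooth function $\chi\ge0$ with compact support
in $B_{r_0}$ and equal to $1$ near $p$. Define
\begin{equation}\label{eq:Phi}
\Phi_\e=\Omega+\e\chi\gamma .
\end{equation}
The products $\gamma\wedge\gamma$, $\gamma\wedge\Omega$ and
$\gamma\wedge\bar\Omega$ vanish. Hence
$$
\Phi_\e\wedge\Phi_\e=0,\qquad
\Phi_\e\wedge\bar\Phi_\e=\Omega\wedge\bar\Omega\neq0 .
$$
So $\Phi_\e$ defines an almost complex structure $J_\e$, whose $(1,0)$-forms are
the solutions of $\theta\wedge\Phi_\e=0$. It equals $J_0$ where $\chi=0$, and we
extend it by $J_0$ to $X$. The family $J_\e$ is smooth in $\e$. We fix a K\"ahler
form $\omega$ on $X$, and consider only those $\e$ for which $\omega$ tames
$J_\e$.

\begin{lem}\label{lem:basic}
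The curve $C$ is $J_\e$-holomorphic. On any $J_\e$-holomorphic curve $Z$ we have,
inside $B_{r_0}$,
\begin{equation}\label{eq:basic}
\Omega|_Z=-\e\chi\,\gamma|_Z,\qquad \gamma|_Z\ge0,
\end{equation}
and $\gamma|_Z$ vanishes exactly where $\alpha|_Z$ does.
\end{lem}

\begin{proof}
A real two-plane is $J_\e$-invariant if and only if $\Phi_\e$ vanishes on it.
This gives the equality in \eqref{eq:basic}. It also gives the first assertion,
since $\Omega$ and $\alpha$ vanish on orbits. Finally $\alpha\wedge\Phi_\e=0$, so
$\alpha$ has type $(1,0)$ for $J_\e$. The statements about $\gamma|_Z$ follow.
\end{proof}

\section{Confinement of closed curves}
\label{sec:confine}

\subsection{Angular patching}

Choose functions $\eta_i:\C^2\setminus\{0\}\to[0,1]$ that are pull-backs under
$\pi$ of smooth functions on $\CP^1$. We require that $\eta_i$ be supported in
$V_i$, and equal to $1$ on a smaller sector $V_i'$ containing the $i$-th orbit.
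On $V_i\cap B_{r_0}$ define
$$
g_i(x)=\int_0^1h_i(t\cdot x)\,t^{a+b-1}\,dt .
$$
This function is holomorphic. It satisfies $|g_i(x)|\le K\|x\|^{a+b+1}$ and
$Rg_i+(a+b)g_i=h_i$. Since $d\alpha=(a+b)\Omega$ and
$dg_i\wedge\alpha=(Rg_i)\Omega$, we obtain
\begin{equation}\label{eq:primitive}
d(g_i\alpha)=h_i\Omega .
\end{equation}
Put $\sigma=\sum_i\eta_ig_i\alpha$. This is a smooth one-form on
$B_{r_0}\setminus\{p\}$, and it tends to zero at $p$.

\begin{lem}\label{lem:patch}
On $B_{r_0}\setminus\{p\}$ we have
\begin{equation}\label{eq:patch}
\Omega+d\sigma=\psi\,\Omega+\kappa\,\gamma ,
\end{equation}
where $|\psi-1|\le1/2$ and $|\kappa(x)|\le K'\|x\|$ for some constant $K'$. On
$V_i'\cap B_{r_0}$ the form \eqref{eq:patch} equals $\beta_i$, and $\kappa=0$.
\end{lem}

\begin{proof}
The real one-form $d\eta_i$ vanishes on the orbits, so
$d\eta_i=\mu_i\alpha+\bar\mu_i\bar\alpha$ for a smooth function $\mu_i$ on
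$\C^2\setminus\{0\}$. Under the action, $\eta_i$ is invariant and $\alpha$ has
weight $a+b$. Hence $|\mu_i(x)|\le K''\|x\|^{-a-b}$. By \eqref{eq:primitive},
$$
d\sigma=\sum_i\eta_ih_i\,\Omega+\sum_ig_i\bar\mu_i\,\bar\alpha\wedge\alpha .
$$
As $\bar\alpha\wedge\alpha=\sqrt{-1}\,\gamma$, this is \eqref{eq:patch} with
$$
\psi=1+\sum_i\eta_ih_i,\qquad \kappa=\sqrt{-1}\sum_ig_i\bar\mu_i .
$$
The bounds follow from those on $h_i$, $g_i$ and $\mu_i$, because the $\eta_i$
have disjoint supports. On $V_i'$ we have $\eta_i=1$ and $\mu_i=0$.
\end{proof}

The point of the lemma is that the error is a multiple of the same form $\gamma$
that appears in \eqref{eq:Phi}, with a coefficient that tends to zero at $p$.

\subsection{The confinement theorem}

\begin{thm}\label{thm:confine}
Let $C$ be admissible at $p$, and let $\e>0$ be small. Then $C$ has a
neighborhood $U$ in which every irreducible closed $J_\e$-holomorphic curve $Z$
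has the following properties.
\begin{enumerate}
\item $Z$ is a complex curve for $J_0$, and it contains an open subset of an
orbit in $B_{r_0}$.
\item The class of $Z$ is an integral combination of $[Y_1],\dots,[Y_d]$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\rho>0$ so small that
\begin{equation}\label{eq:rho}
\chi=1\ \text{ on }B_\rho,\qquad K'\rho\le\e/4 .
\end{equation}
Each $Y_i\setminus B_\rho$ is a compact surface with non-empty boundary. Choose
disjoint open neighborhoods $U_i$ of these surfaces, each retracting onto its
surface, so thin that $\beta_i$ is defined on $U_i$ and
$U_i\cap B_{r_0}\subset V_i'$. By Lemma \ref{lem:patch}, the formulas
$$
\beta=\Omega+d\sigma\ \text{ on }B_\rho\setminus\{p\},\qquad
\beta=\beta_i\ \text{ on }U_i
$$
agree on the overlaps. They define a closed two-form $\beta$, which is bounded
near $p$. Let $U\subset B_\rho\cup\bigcup U_i$ be a neighborhood of $C$ that
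deformation retracts onto $C$. Then $H_2(U;\Z)$ is generated by the classes
$[Y_i]$, which proves (2).

We claim that
\begin{equation}\label{eq:period}
\int_Z\beta=0 .
\end{equation}
Let $\vartheta$ be a cut-off function with compact support in $U\cap B_\rho$ and
equal to $1$ near $p$. The form $\beta'=\beta-d(\vartheta\sigma)$ equals $\Omega$
near $p$, so it is smooth and closed on $U$. The normalization of $Z$ has
finitely many points over $p$. Removing small discs around them and applying
Stokes' theorem gives $\int_Zd(\vartheta\sigma)=0$, and the same holds for each
$Y_i$. Since $\beta$ restricts to zero on $Y_i\setminus\{p\}$, all periods of
$\beta'$ in $U$ vanish. This proves \eqref{eq:period}.

Outside $B_{r_0}$ we have $J_\e=J_0$ and $\beta$ has type $(2,0)$, so
$\beta|_Z=0$ there. Inside $B_{r_0}$, equations \eqref{eq:basic} and
\eqref{eq:patch} give
$$
\beta|_Z=(\kappa-\e\chi\psi)\,\gamma|_Z .
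$$
On $Z\cap B_{r_0}$ the function $\kappa$ vanishes outside $B_\rho$, so
$|\kappa|\le\e\chi/4$ by \eqref{eq:rho}. Also $\operatorname{Re}\psi\ge1/2$.
Taking real parts in \eqref{eq:period}, we find
$$
0=\operatorname{Re}\int_Z\beta\ \le\ -\frac{\e}{4}\int_Z\chi\gamma\ \le\ 0 .
$$
Therefore $\alpha|_Z=0$ wherever $\chi>0$.

It now follows from \eqref{eq:basic} that all tangent planes of $Z$ are
$J_0$-invariant. So $Z$ is a complex curve away from its finitely many singular
points, and hence everywhere by the Remmert--Stein theorem. It has positive
$\omega$-area and $H_2(U_i;\Z)=0$, so it is not contained in $\bigcup U_i$. Thus
$Z$ meets $B_\rho$, where it is tangent to the orbits. This proves (1).
\end{proof}

\begin{cor}\label{cor:only}
Let $C$ be one of the curves of Lemmas \ref{lem:lines} and \ref{lem:cusp}. Then
the only irreducible closed $J_\e$-holomorphic curves in $U$ are the components
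of $C$. For every $k\ge1$, the only element of $\CM_{k[C]}(J_\e)$ supported in
$U$ is $kC$.
\end{cor}

\begin{proof}
In these examples the orbits have algebraic closures. By Theorem
\ref{thm:confine}\,(1), an irreducible curve $Z\subset U$ is the proper transform
of such a closure. Write $[Z]=\sum m_i[Y_i]$. If $E$ is an exceptional curve
meeting $Y_i$, then $Z\cdot E=m_i$.

If $Z$ is not a component of $C$, its orbit closure contains none of the blown-up
points. Then all $m_i$ vanish, which is impossible because $Z$ has positive area.
This proves the first assertion. The same intersection numbers show that
$\sum m_iY_i$ has class $k[C]$ only when every $m_i$ equals $k$.
\end{proof}

\section{Smoothing of the singular point}
\label{sec:smoothing}

The confined curve cannot be smoothed for $J_\e$ itself. We now show that it can
be smoothed after a further, arbitrarily small, perturbation. In this section
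$a=b=1$, and $L_1,\dots,L_d$ are distinct lines through the origin of $\C^2$. Let
$B\subset\C^2$ be an open Euclidean ball centered at the origin and containing
$\supp\chi$.

\begin{prop}\label{prop:smooth}
For small $\e$ there are almost complex structures $J^\nu\to J_\e$ on $\C^2$ and
connected embedded $J^\nu$-holomorphic curves $\Sigma^\nu$ with the following
properties. Outside a compact subset of $B$ we have $J^\nu=J_0$ and
$\Sigma^\nu=\bigcup L_i$. The curves $\Sigma^\nu$ converge to $\bigcup L_i$ in
the Hausdorff distance.
\end{prop}

\begin{proof}
Regard $J_\e$ as a structure on $\CP^2$. For small $\e$ it is tamed by the
Fubini--Study form, and the closures of the $L_i$ are $J_\e$-lines. By Theorem
\ref{thm:plane}\,(1) we can move them one at a time, by arbitrarily small
amounts, so that no three have a common point. By Theorem \ref{thm:plane}\,(2)
and a diagonal argument, there are embedded $J_\e$-holomorphic curves $S^\nu$ of
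degree $d$ converging to $\bigcup L_i$. The convergence is smooth, with
multiplicity one, away from the origin.

Choose $r_1<r_2$ less than the radius of $B$, with $\supp\chi$ inside the open
ball of radius $r_1$. For each $i$ use unitary coordinates with $L_i=\{w=0\}$.
Over the annulus $r_1\le|z|\le r_2$, the sheet of $S^\nu$ near $L_i$ is the graph
of a holomorphic function $f^\nu$, and $f^\nu\to0$ in $C^\infty$. Multiply
$f^\nu$ by a fixed cut-off function equal to $1$ near $|z|=r_1$ and to $0$ near
$|z|=r_2$, and call the result $\tilde f^\nu$. Replace the part of this sheet
over $|z|\ge r_1$ by the graph of $\tilde f^\nu$, continued by $L_i$. Doing this
for all $i$ defines $\Sigma^\nu$. It is connected, because only $d$ disjoint
discs of $S^\nu$ have been changed.

Near each annulus define $J^\nu$ by the $(1,0)$-forms
$$
dz,\qquad dw-\vartheta(w)\,\del_{\bar z}\tilde f^\nu\,d\bar z ,
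$$
where $\vartheta$ is a fixed cut-off function with small support, equal to $1$
near $w=0$. Elsewhere put $J^\nu=J_\e$. This is consistent, since
$\del_{\bar z}\tilde f^\nu$ has compact support in the open annulus. For large
$\nu$ the curve $\Sigma^\nu$ is $J^\nu$-holomorphic, and $J^\nu\to J_\e$.
\end{proof}

\part{Application: disconnected moduli spaces}

\section{Isolated points}
\label{sec:isolated}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
We may increase $l$, so we assume that it is even and at least $4$. Take $P$, $d$
and $p_1,\dots,p_l$ from Proposition \ref{prop:grid}. Put $X=X_P$ and
$e=dH-\sum E_x$. By Lemma \ref{lem:ample}, $e$ is very ample and nonspecial.

Let $C_j$ be the union of the proper transforms of the $d$ lines through $p_j$.
Every point of $P$ lies on exactly one of these lines, so $C_j\in|e|$. By Lemma
\ref{lem:lines}, $C_j$ is admissible at $p_j$ in generic affine coordinates
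centered at $p_j$.

Choose disjoint balls $B^j$ around the points $p_j$, such that the closure of
$B^j$ misses $P$ and the curves $C_i$ with $i\ne j$. Define $J_\e$ by performing
the deformation of Section \ref{sec:deform} inside every $B^j$. Near $C_j$ only
the deformation in $B^j$ is present. By Corollary \ref{cor:only}, for small
$\e>0$ each $C_j$ has a neighborhood $U^j$ such that
\begin{equation}\label{eq:unique}
\{\Theta\in\CM_{ke}(J_\e):|\Theta|\subset U^j\}=\{kC_j\}
\qquad\text{for all }k\ge1 .
\end{equation}
The left-hand side is open in $\CM_{ke}(J_\e)$, so $kC_j$ is isolated.
\end{proof}

\section{An open set of almost complex structures}
\label{sec:open}

\begin{proof}[Proof of Theorem \ref{thm:open}]
We keep the notation of Section \ref{sec:isolated}. By Bertini's theorem, $|e|$
contains a smooth curve, and this curve is regular because $e$ is nonspecial. So
for small $\e>0$ there is a regular embedded $J_\e$-holomorphic curve $\Sigma_\e$
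in the class $e$. Fix such an $\e$. Choose open sets $W_j$ with
$C_j\subset W_j$ and $\overline W_j\subset U^j$, and consider the closed sets
$$
T_j(J)=\{\Theta\in\CM_e(J):|\Theta|\subset\overline W_j\}.
$$

We claim that $J_\e$ has a neighborhood $\CN$, consisting of $\omega$-tamed
structures, such that for all $J\in\CN$:
\begin{enumerate}
\item every element of $T_j(J)$ is supported in $W_j$;
\item the sets $T_1(J),\dots,T_l(J)$ are pairwise disjoint;
\item some regular embedded curve in $\CM_e(J)$ lies in none of them.
\end{enumerate}
Indeed, let $J^\nu\to J_\e$ and $\Theta^\nu\in T_j(J^\nu)$. By Theorem
\ref{thm:compact} and \eqref{eq:unique}, the supports $|\Theta^\nu|$ converge to
$C_j$. This proves (1) and (2). The smooth curve $\Sigma_\e$ differs from every
$C_j$, so by \eqref{eq:unique} it is contained in no $\overline W_j$. Its
continuation to nearby $J$ gives (3). By (1), the sets $T_j(J)$ are open as well
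as closed.

It remains to make them non-empty. Apply Proposition \ref{prop:smooth} in each
ball $B^j$. We obtain structures $J^\nu\to J_\e$ on $X$ and connected embedded
$J^\nu$-holomorphic curves $\Sigma_j^\nu\to C_j$, with $\Sigma^\nu_j=C_j$ outside
$B^j$. These curves have class $e$, so their index is $e^2+c_1\cdot e>0$. The
ball $B^j$ meets $\Sigma^\nu_j$ and none of the other curves $\Sigma^\nu_i$. By
Lemma \ref{lem:regular}, we can therefore perturb $J^\nu$ inside these balls so
that all $l$ curves become regular, while still $J^\nu\to J_\e$.

For large $\nu$ we have $J^\nu\in\CN$ and $\Sigma_j^\nu\subset W_j$. By
regularity, every $J$ in some neighborhood of $J^\nu$ in $\CN$ has a regular
embedded curve in each $T_j(J)$. Together with the curve in (3), this gives $l+1$
regular embedded curves in different components of $\CM_e(J)$.

Let $\CV$ be the union of these neighborhoods, over all small $\e$ and all large
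$\nu$. Its closure contains $J_\e$ for all small $\e>0$, and hence contains $J_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:border}]
In (1), the class is very ample and nonspecial by Proposition \ref{prop:27} and
Lemma \ref{lem:ample}, and $c_1\cdot e=27-27=0$. The points lie on the nine lines
$w=sz$, and the corresponding polynomials are $\Pi_s=1-z^3/s^3$. So Lemma
\ref{lem:lines} applies, and the two preceding proofs go through with a single
singular curve $C_1$. The space $\CM_{ke}(J_\e)$ is disconnected because it
contains $k\Sigma_\e$ besides the isolated point $kC_1$.

Part (2) follows from Lemma \ref{lem:cusp} and Corollary \ref{cor:only}.
\end{proof}

\section{Compatible structures}
\label{sec:compatible}

The structures constructed above are only tamed by $\omega$. The following known
argument (cf.\ \cite{Do}, \cite{Lj}) converts them into compatible ones.

\begin{prop}\label{prop:compatible}
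Let $(X,J_0,\omega)$ be a compact K\"ahler surface with $p_g=0$. For every $J$
close to $J_0$ there is a diffeomorphism $f_J$, isotopic to the identity, such
that $f_J^*J$ is compatible with $\omega$. Moreover $f_J\to\mathrm{id}$ in
$C^\infty$ as $J\to J_0$.
\end{prop}

\begin{proof}
Let $g_J$ be the $J$-invariant part of the K\"ahler metric, and let $\pi_J$ be
the projection onto the $J$-anti-invariant two-forms. These forms are self-dual
for $g_J$, and on them the operator $\pi_Jdd^*=\frac12\pi_J\Delta$ is elliptic
and self-adjoint. Its kernel consists of the closed anti-invariant forms. For
$J_0$ these are the real parts of holomorphic two-forms, so the kernel is zero.

Hence, for $J$ near $J_0$, there is a unique anti-invariant form $\tau_J$ with
$\pi_Jdd^*\tau_J=-\pi_J\omega$. By elliptic estimates, $\tau_J\to0$ in $C^\infty$
as $J\to J_0$. The form $\omega_J=\omega+dd^*\tau_J$ is then symplectic,
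compatible with $J$, and cohomologous to $\omega$. Moser's argument gives $f_J$
with $f_J^*\omega_J=\omega$.
\end{proof}

The diffeomorphism $f_J$ identifies $\CM_{ke}(f_J^*J)$ with $\CM_{ke}(J)$ and
preserves regularity. So there are $\omega$-compatible structures arbitrarily
close to $J_0$ for which every $\CM_{ke}$ has $l$ isolated points.

Likewise, the pull-backs of the elements of $\CV$ by diffeomorphisms isotopic to
the identity form an open set, on which the conclusion of Theorem \ref{thm:open}
holds. Its intersection with the space of $\omega$-compatible structures is open
in that space and has $J_0$ in its closure.

\end{document}
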